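\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks

\title{Polytopes and $\gamma$-vectors of $Z$-polynomials}
\author{Claude}
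\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B05, 06A07, 14M25, 14F43.}

\begin{document}

\begin{abstract}
Ferroni and Riccardi identified the $Z$-polynomial of an Eulerian poset with the toric $h$-polynomial of its poset of intervals, and deduced a cohomological interpretation for admissible polytopes. We remove the admissibility hypothesis, which answers one of their questions, and we address their question on $\gamma$-positivity. We prove that the $Z$-polynomial is $\gamma$-positive for all polytopes of dimension at most $9$, and for all simplicial and all simple polytopes. For an arbitrary $d$-polytope we prove that $\gamma_k\geq 0$ when $k\leq 3$ or $k=\lfloor d/2\rfloor$. The main tool is a polynomial in two variables which specializes to the toric $g$-polynomial, to the toric $g$-polynomial of the dual, and to the $\gamma$-polynomial of $Z$. Its coefficients also yield an extension of Barnette's lower bound on the number of facets to arbitrary polytopes.
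\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig--Stanley (KLS) theory of posets \cite{stanley-local,proudfoot} attaches three polynomials to a poset with a kernel: a left KLS polynomial, a right KLS polynomial, and a $Z$-polynomial. For the face poset $P$ of a convex polytope, the first two are the toric $g$-polynomials of the polytope and of its polar dual. Proudfoot \cite{proudfoot} asked for the meaning of the third.

Ferroni and Riccardi \cite[Theorem~1.2]{FR} proved that, for every Eulerian poset $P$, the polynomial $Z_P(x)$ is the toric $h$-polynomial of the poset $\widehat P$ of intervals of $P$. For the polytopes that they call \emph{admissible}, $\widehat P$ is the face poset of another polytope, the antiprism. In that case $Z_P(x)$ records intersection cohomology Betti numbers \cite[Theorem~1.3]{FR}, and it is unimodal by Karu's hard Lefschetz theorem \cite{karu}. However, Dobbins \cite{dobbins} found a $4$-polytope with no antiprism. This motivates the following problem, whose two parts are raised in \cite[Section~5]{FR}: the first for rational polytopes, the second more generally for Gorenstein* lattices.

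\begin{problem}\label{problem}
Let $P$ be the face poset of a polytope. Is $Z_P(x)$ the intersection cohomology Poincar\'e polynomial of a complete fan? Is it $\gamma$-positive?
\end{problem}

The first part has an affirmative answer, with no hypothesis on the polytope.

\begin{theorem}\label{thm:fan}
Let $P$ be the face poset of a $d$-polytope $\cP$. There is a complete fan $\Sigma$ in $\R^{d+1}$ whose poset of cones is $\widehat P\smallsetminus\{\varnothing\}$, and
\[ Z_P(x)=\sum_{k}\dim \IH^{2k}(\Sigma)\,x^k. \]
If $\cP$ is rational then so is $\Sigma$, and $Z_P(x)$ is the intersection cohomology Poincar\'e polynomial of a compact toric variety.
\end{theorem}

We claim no novelty for the fan itself. It comes from Moreau's decomposition \cite{moreau}, and an antiprism fan was announced by Bj\"orner \cite{bjorner}. By Dobbins' example $\Sigma$ need not be projective, so Karu's theorem does not apply to it.

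Most of this paper is about the second part of Problem~\ref{problem}. If $P$ has rank $n$, the \emph{$\gamma$-polynomial} $\gamma_P(y)=\sum_k\gamma_k\,y^k$ is determined by
\[ Z_P(x)=\sum_k \gamma_k\, x^k(1+x)^{n-2k}. \]
One says that $Z_P(x)$ is \emph{$\gamma$-positive} if all the $\gamma_k$ are nonnegative, a property that implies unimodality. It holds for $Z$-polynomials of matroids \cite{FMSV}, and Faustini, Ferroni, and Piazza \cite{FFP} recently proved it for augmented Chow polynomials of polytopes. We know of no earlier result of this kind for $Z$-polynomials of polytopes, admissible or not. Our main result is the following; here $g_k$ denotes the $k$-th toric $g$-number.

\begin{theorem}\label{thm:main}
Let $P$ be the face poset of a $d$-polytope $\cP$. Then $\deg\gamma_P\leq\lfloor d/2\rfloor$, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item We have $\gamma_k\geq0$ for $k\leq 3$ and for $k=\lfloor d/2\rfloor$. In particular, $Z_P(x)$ is $\gamma$-positive if $d\leq 9$.
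\item If $g_3$ vanishes on every facet of $\cP$, or on every vertex figure's polar dual, then $Z_P(x)$ is $\gamma$-positive. In particular, this holds for simplicial polytopes and for simple polytopes.
\item We have $\gamma_P(y)>0$ for all real $y\geq0$. In particular, $-1$ is the only zero of $Z_P(x)$ on the unit circle.
\end{enumerate}
\end{theorem}

This falls short of $\gamma$-positivity for all polytopes, which we have neither proved nor disproved. The first coefficient left undecided is $\gamma_4$ in dimension $10$.

The proof rests on splitting each $\gamma_k$ into $k+1$ summands, the first and last of which are toric $g$-numbers.

\begin{theorem}\label{thm:Gamma}
To each Eulerian poset $P$ of rank $n\geq1$ one can associate a polynomial $\Gamma_P(p,q)=\sum_{i,j}\gamma_{i,j}\,p^iq^j\in\Z[p,q]$, of total degree less than $n/2$, such that
\[ \Gamma_P(y,0)=g_P(y),\qquad \Gamma_P(0,y)=g_{P^*}(y),\qquad \Gamma_P(y,y)=\gamma_P(y). \]
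If $n=2k+1$, then $\gamma_{i,j}=g_k(P)$ whenever $i+j=k$. Hence $\gamma_k=(k+1)\,g_k(P)$.
\end{theorem}

The polynomial $\Gamma_P$ is constructed in Definition~\ref{def:Gamma}. We prove positivity for the individual summands.

\begin{theorem}\label{thm:positivity}
Let $P$ be the face poset of a $d$-polytope $\cP$. Then $\gamma_{i,j}\geq0$ in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item $\min(i,j)\leq1$;
\item $i+j=\lfloor d/2\rfloor$;
\item $g_3$ vanishes on every facet of $\cP$, or on every facet of the polar dual $\cP^*$.
\end{enumerate}
\end{theorem}

These are linear inequalities for flag vectors. The case $i=j=1$ has an elementary formulation.

\begin{corollary}\label{cor:barnette}
Let $d\geq2$. If a $d$-polytope has $v$ vertices, $m$ facets, and $\iota$ incident vertex-facet pairs, then
\[ \iota\ \geq\ (d-1)(v+m)-(d+1)(d-2). \]
\end{corollary}

For simplicial polytopes $\iota=dm$, and one recovers Barnette's bound \cite{barnette}. For $d=4$ one recovers Kalai's inequality $g_2\geq0$ \cite{kalai}.

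Section~\ref{sec:prelim} collects the results that we quote. Theorem~\ref{thm:fan} is proved in Section~\ref{sec:fan}, Theorem~\ref{thm:Gamma} in Section~\ref{sec:Gamma}, and the remaining statements in Section~\ref{sec:positivity}. Section~\ref{sec:final} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eulerian posets and KLS functions}

We follow the notation of \cite{FR}. Let $P$ be a finite graded poset with minimum $\zero$, maximum $\one$, and rank function $\rho$. We write $\rho_{st}=\rho(t)-\rho(s)$ and $n=\rho_{\zero\one}$. An element $X$ of the incidence algebra assigns a polynomial $X_{st}$, possibly in several variables, to each pair $s\leq t$. The product is $(XY)_{st}=\sum_{s\leq w\leq t}X_{sw}Y_{wt}$, and the identity is denoted by $\delta$. We abbreviate $X_{\zero\one}$ to $X_P$. In one variable, we set $X^{\rev}_{st}(x)=x^{\rho_{st}}X_{st}(x^{-1})$.

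Assume from now on that $P$ is \emph{Eulerian}, that is, $\sum_{s\leq w\leq t}(-1)^{\rho_{sw}}=0$ for all $s<t$. Put $\varepsilon_{st}(x)=(x-1)^{\rho_{st}}$. By \cite{stanley-local} (see also \cite[Theorem~2.2]{proudfoot}), there are unique elements $g$ and $f$ with $g_{ss}=f_{ss}=1$, with $g_{st}$ and $f_{st}$ of degree less than $\rho_{st}/2$ for $s<t$, and with
\begin{equation}\label{eq:kls}
g^{\rev}=g\,\varepsilon,\qquad f^{\rev}=\varepsilon f.
\end{equation}
They have integer coefficients. The polynomial $g_{st}$ is the \emph{toric $g$-polynomial} of $[s,t]$, and $f_{st}$ is that of the dual interval. We write $g_k(s,t)$ for the coefficient of $x^k$ in $g_{st}$, and $g_k(P)$ when $[s,t]=P$. For $n\geq 1$ one has $g_0(P)=1$, and $g_1(P)$ is the number of atoms minus $n$. Boolean lattices have $g_P=1$.

The \emph{$Z$-function} is $Z=g^{\rev}f=gf^{\rev}$. The \emph{toric $h$-polynomial} is
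\[ h_P(x)=\sum_{w<\one}g_{\zero w}(x)\,(x-1)^{\rho_{w\one}-1}. \]
Let $\widehat P$ consist of the closed intervals of $P$ and the empty set, ordered by reverse inclusion. The main theorem of \cite{FR} states that $Z_P(x)=h_{\widehat P}(x)$.

\subsection{Intersection cohomology of fans}

Let $P$ be the face poset of a $d$-polytope, so that $n=d+1$. Let $\sigma\subseteq\R^n$ be the cone over the polytope, and let $\sigma_w$ be its face indexed by $w\in P$. Denote by $A$ the ring of polynomial functions on $\R^n$, and by $A_w$ that on the span of $\sigma_w$. Linear forms have degree one.

We use the combinatorial intersection cohomology sheaf $\cL$ of \cite{BBFK,BL}; see \cite[Section~2]{braden} for an exposition. Its stalk $\cL_w$ at $\sigma_w$ is a graded $A_w$-module. Since a section is determined by its restrictions to the maximal cones, its sections over the boundary of $\sigma$ form a graded $A$-submodule
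\begin{equation}\label{eq:sections}
\cL(\partial\sigma)\subseteq\bigoplus_{w\lessdot\one}\cL_w .
\end{equation}

\begin{theorem}[\cite{BBFK,BL,karu}]\label{thm:karu}
The following statements hold.
\begin{enumerate}[\normalfont(i)]
\item The $A_w$-module $\cL_w$ is free, with $g_k(\zero,w)$ basis elements of degree $k$. In particular, toric $g$-numbers of polytopes are nonnegative.
\item Let $u$ be an interior point of $\sigma$, let $B\subseteq A$ be generated by the linear forms vanishing at $u$, and let $\ell$ be a linear form with $\ell(u)=1$. Then $\cL(\partial\sigma)$ is a free $B$-module of finite rank. The quotient $H=\cL(\partial\sigma)/B_{>0}\cL(\partial\sigma)$ has Hilbert series $h_P(x)$, and $\ell^{\,d-2k}\colon H_k\to H_{d-k}$ is bijective for $k\leq d/2$. Hence $H/\ell H$ has Hilbert series $g_P(x)$.
\item For a complete fan $\Sigma$, the polynomial $\sum_k\dim\IH^{2k}(\Sigma)\,x^k$ is the toric $h$-polynomial of the poset of cones of $\Sigma$ with a maximum adjoined.
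\end{enumerate}
\end{theorem}

If $\Sigma$ is rational, the polynomial in (iii) is also the intersection cohomology Poincar\'e polynomial of the associated compact toric variety \cite{DL,fieseler}. We need two more facts about face posets of polytopes, due to Braden--MacPherson \cite{BM} and to Kalai respectively. In the generality needed here they follow from \cite[Theorems~1.2 and~1.4]{braden}:
\begin{equation}\label{eq:monotone}
g_k(\zero,w)\leq g_k(P)\ \text{ for all $w\in P$},\qquad\qquad g_k(P)=0\ \Longrightarrow\ g_{k+1}(P)=0.
\end{equation}

\section{The fan of intervals}\label{sec:fan}

Let $\sigma^\circ=\{y:\langle x,y\rangle\leq0\text{ for all }x\in\sigma\}$ be the polar cone of $\sigma$ for the standard inner product. It is pointed, and $t\mapsto\sigma_t^\diamond:=\sigma^\circ\cap\sigma_t^\perp$ is an order-reversing bijection from $P$ to its faces.

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
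The cones $\sigma_s\times\sigma_t^\diamond$ with $s\leq t$ are faces of the pointed cone $\sigma\times\sigma^\circ$. Such a cone has as faces the $\sigma_{s'}\times\sigma_{t'}^\diamond$ with $s'\leq s$ and $t\leq t'$. Hence these cones form a fan, whose poset of cones is $\widehat P\smallsetminus\{\varnothing\}$. Its support is
\[ \Lambda=\{(x,y)\in\sigma\times\sigma^\circ:\langle x,y\rangle=0\}. \]
Indeed, each of the cones lies in $\Lambda$. Conversely, if $(x,y)\in\Lambda$ and $x$ is in the relative interior of $\sigma_s$, then $y\in\sigma_s^\diamond$.

Moreau's theorem \cite{moreau} says that the linear map $(x,y)\mapsto x+y$ restricts to a bijection $\Lambda\to\R^n$. This map is injective on the span of each $\sigma_s\times\sigma_t^\diamond$, because the two factors are orthogonal. So it preserves faces and intersections, and
\[ \Sigma=\{\sigma_s+\sigma_t^\diamond: s\leq t\} \]
is a complete fan with the same poset of cones. It is rational when $\sigma$ is. By Theorem~\ref{thm:karu}(iii) its Poincar\'e polynomial is $h_{\widehat P}(x)$, which equals $Z_P(x)$ by \cite[Theorem~1.2]{FR}.
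\end{proof}

\section{A two-variable \texorpdfstring{$\gamma$}{gamma}-polynomial}\label{sec:Gamma}

In this section $P$ is any Eulerian poset. Consider the homogeneous polynomials
\[ G_{st}(a,b)=b^{\rho_{st}}g_{st}(a/b),\qquad F_{st}(a,b)=b^{\rho_{st}}f_{st}(a/b),\qquad E_{st}(z)=z^{\rho_{st}}. \]
For $s<t$, every monomial $a^kb^l$ of $G_{st}$ or $F_{st}$ has $k<l$. The relations \eqref{eq:kls} and the Eulerian condition become
\begin{equation}\label{eq:homog}
G(b,a)=G(a,b)\,E(a-b),\qquad F(b,a)=E(a-b)\,F(a,b),\qquad E(z)\,E(-z)=\delta.
\end{equation}
Our main object is the element
\[ W(a,b,c):=G(a,b)\,F(c-a,c-b). \]
The second assertion below is Stanley's convolution identity \cite[Section~8]{stanley-local}.

\begin{lemma}\label{lem:sym}
We have $W(a,b,c)=W(b,a,c)$ and $W(a,b,0)=\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:homog},
\[ W(b,a,c)=G(a,b)\,E(a-b)\,E(b-a)\,F(c-a,c-b)=W(a,b,c). \]
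For $s<t$, every monomial $a^kb^l$ of $W_{st}(a,b,0)$ has $k<l$. A symmetric polynomial with this property is zero.
\end{proof}

The ring of symmetric polynomials in $\Z[a,b]$ is freely generated by $ab$ and $a+b$, and hence also by $ab$ and $(1-a)(1-b)$. This justifies the next definition.

\begin{definition}\label{def:Gamma}
For $s\leq t$, let $\Gamma_{st}\in\Z[p,q]$ be the unique polynomial such that
\[ \Gamma_{st}\big(ab,(1-a)(1-b)\big)=W_{st}(a,b,1)=\sum_{s\leq w\leq t}G_{sw}(a,b)\,F_{wt}(1-a,1-b). \]
We write $\Gamma_P(p,q)=\sum_{i,j}\gamma_{i,j}\,p^iq^j$, with $\gamma_{i,j}=0$ if $i<0$.
\end{definition}

A different two-variable convolution of $g$ and $f$ underlies the $B$-polynomial of Batyrev and Borisov \cite{BB}.

\begin{proposition}\label{prop:special}
We have $\Gamma_P(y,0)=g_P(y)$, $\Gamma_P(0,y)=f_P(y)$, and $\Gamma_P(y,y)=\gamma_P(y)$. Moreover, $\Gamma_{P^*}(p,q)=\Gamma_P(q,p)$.
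\end{proposition}

\begin{proof}
Note that $G(z,0)=F(z,0)=\delta$. Taking $(a,b)=(y,1)$ in Definition~\ref{def:Gamma} gives the first identity, and taking $(a,b)=(1-y,0)$ gives the second. Now take $a=\frac{x}{1+x}$ and $b=\frac1{1+x}$, so that $1-a=b$ and $1-b=a$. By homogeneity,
\[ \Gamma_P\Big(\frac{x}{(1+x)^2},\frac{x}{(1+x)^2}\Big)=\frac{\big(G(x,1)\,F(1,x)\big)_P}{(1+x)^n}=\frac{(g f^{\rev})_P(x)}{(1+x)^n}=\frac{Z_P(x)}{(1+x)^n}, \]
which is the third identity. Finally, passing to $P^*$ interchanges $G$ and $F$ and reverses the order of products. In Definition~\ref{def:Gamma} this amounts to replacing $(a,b)$ by $(1-a,1-b)$, which interchanges $p$ and $q$.
\end{proof}

The key property of $W$ is a differential equation involving only the middle toric $g$-numbers. Define
\[ T_{st}(z)=\begin{cases}(k+1)\,g_k(s,t)\,z^k&\text{if }\rho_{st}=2k+1,\\ 0&\text{if $\rho_{st}$ is even.}\end{cases} \]
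In particular, $T_{st}=1$ when $s\lessdot t$. Equation~\eqref{eq:kalai} below restates an identity of Kalai, presented in the appendix of \cite{braden}. We include a short proof.

\begin{lemma}\label{lem:ode}
Let $D=\partial/\partial a+\partial/\partial b$. Then
\begin{align}
DG(a,b)&=T(ab)\,G(a,b),\label{eq:kalai}\\
\frac{\partial}{\partial c}W(a,b,c)&=W(a,b,c)\,T\big((c-a)(c-b)\big).\label{eq:ode}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym}, $G(a,b)^{-1}=F(-a,-b)$. Put $X=DG(a,b)\,F(-a,-b)$. The operator $D$ commutes with the exchange of $a$ and $b$, and it kills $E(a-b)$. So \eqref{eq:homog} gives $(DG)(b,a)=DG(a,b)\,E(a-b)$. As in Lemma~\ref{lem:sym}, it follows that $X$ is symmetric in $a$ and $b$.

Every monomial $a^kb^l$ of $DG_{sw}$ has $k\leq l$. Therefore the same is true of
\[ X_{st}=DG_{st}(a,b)+\sum_{s\leq w<t}DG_{sw}(a,b)\,F_{wt}(-a,-b), \]
and the monomials of the sum on the right have $k<l$. By symmetry, $X_{st}$ is the part of $DG_{st}$ with $k=l$. This part can only come from a term $g_k(s,t)\,a^kb^{k+1}$ of $G_{st}$, and it equals $T_{st}(ab)$. This proves \eqref{eq:kalai}.

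Now let $Y(c)=G(a-c,b-c)$, so that $W(a,b,c)=G(a,b)\,Y(c)^{-1}$. By \eqref{eq:kalai} we have $Y'=-T\big((c-a)(c-b)\big)\,Y$. Then \eqref{eq:ode} follows from $(Y^{-1})'=-Y^{-1}Y'Y^{-1}$.
\end{proof}

\begin{theorem}\label{thm:integral}
Let $n\geq1$ and put $Q(z)=p(1-z)+qz-z(1-z)$. Then
\begin{equation}\label{eq:integral}
\Gamma_P(p,q)=\sum_{\zero=w_0<\cdots<w_r=\one}\ \int_{0\leq z_1\leq\cdots\leq z_r\leq1}\ \prod_{\nu=1}^rT_{w_{\nu-1}w_\nu}\big(Q(z_\nu)\big)\,dz_1\cdots dz_r,
\end{equation}
where the sum runs over the chains of all lengths $r\geq1$.
\end{theorem}

\begin{proof}
For $p=ab$ and $q=(1-a)(1-b)$ we have $(z-a)(z-b)=Q(z)$. By Lemmas~\ref{lem:sym} and~\ref{lem:ode},
\[ W(a,b,c)=\delta+\int_0^cW(a,b,z)\,T\big(Q(z)\big)\,dz. \]
Substitute this equation repeatedly into itself. The process stops because $T_{ss}=0$ for all $s$. Setting $c=1$ gives \eqref{eq:integral}.
\end{proof}

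\begin{proof}[Proof of Theorem~\ref{thm:Gamma}]
The three specializations are in Proposition~\ref{prop:special}. A chain contributes to \eqref{eq:integral} only if all its steps have odd rank, say $2k_1+1,\ldots,2k_r+1$. Its contribution has total degree at most $k_1+\cdots+k_r=(n-r)/2<n/2$.

If $n=2k+1$, only the chain with $r=1$ contributes in degree $k$. So the homogeneous part of $\Gamma_P$ of degree $k$ is
\[ (k+1)\,g_k(P)\int_0^1\big(p(1-z)+qz\big)^k\,dz=g_k(P)\sum_{i+j=k}p^iq^j.\qedhere \]
\end{proof}

\begin{example}
If $P$ has rank $3$ or $4$, then $\Gamma_P=1+g_1(P)\,p+g_1(P^*)\,q$. For the Gorenstein* poset of rank $4$ in \cite[Figure~2]{FR} this is $1-2p-2q$. Hence $Z_P(x)=(1+x)^4-4x(1+x)^2=x^4-2x^2+1$, as computed there. For a $4$-polytope with $v$ vertices and $m$ facets we get
\[ Z_P(x)=(1+x)^5+(v+m-10)\,x(1+x)^3+3g_2(P)\,x^2(1+x). \]
\end{example}

We close the section with a recursion for the coefficients of $\Gamma_P$.

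\begin{proposition}\label{prop:recursion}
Let $\beta_{i,j}$ be the coefficient of $p^iq^j$ in $\sum_{w<\one}\Gamma_{\zero w}(p,q)\,T_{w\one}(q)$. For all $i,j\geq0$,
\begin{equation}\label{eq:recursion}
(j+1)\,(\gamma_{i,j+1}-\gamma_{i-1,j+1})=\beta_{i,j}-(n-2i-j)\,\gamma_{i,j}.
\end{equation}
In particular,
\begin{equation}\label{eq:gi1}
\gamma_{i,1}=\sum_{k\leq i}\Big(\sum_{w\lessdot\one}g_k(\zero,w)-(n-2k)\,g_k(P)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $W_P$ is homogeneous of degree $n$,
\[ W_P(a,b,c)=\sum_{i,j}\gamma_{i,j}\,(ab)^i\big((c-a)(c-b)\big)^j\,c^{\,n-2i-2j}. \]
The derivative of $(c-a)(c-b)$ at $c=1$ is $2-a-b=1+q-p$. Hence \eqref{eq:ode} at $c=1$ reads
\[ \sum_{i,j}\gamma_{i,j}\Big((n-2i-2j)\,p^iq^j+j\,p^iq^{j-1}(1+q-p)\Big)=\sum_{i,j}\beta_{i,j}\,p^iq^j. \]
Comparing coefficients gives \eqref{eq:recursion}. For $j=0$ we have $\gamma_{k,0}=g_k(P)$ and $\beta_{k,0}=\sum_{w\lessdot\one}g_k(\zero,w)$. Summing \eqref{eq:recursion} over the first index from $0$ to $i$ gives \eqref{eq:gi1}.
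\end{proof}

\section{Positivity}\label{sec:positivity}

We first show that the right-hand side of \eqref{eq:gi1} is nonnegative for polytopes. We apply hard Lefschetz to the boundary of the original cone, rather than to the fan of Theorem~\ref{thm:fan}.

\begin{proposition}\label{prop:facets}
Let $P$ be the face poset of a polytope. For every $i\geq0$,
\[ \sum_{w\lessdot\one}\ \sum_{k\leq i}g_k(\zero,w)\ \geq\ \sum_{k\leq i}(n-2k)\,g_k(P). \]
\end{proposition}

\begin{proof}
We use the notation of Theorem~\ref{thm:karu}(ii). The Lefschetz decomposition of $H$ provides homogeneous elements $\pi_\nu\in H$, of degrees $k_\nu$, such that
\[ \{\ell^{\,e}\pi_\nu: 0\leq e<n-2k_\nu\} \]
is a basis of $H$. Exactly $g_k(P)$ of the $\pi_\nu$ have degree $k$. Lift each $\pi_\nu$ to an element $\widetilde\pi_\nu\in\cL(\partial\sigma)$ of the same degree. As $\cL(\partial\sigma)$ is a free graded $B$-module, the elements $\ell^{\,e}\widetilde\pi_\nu$ with $0\leq e<n-2k_\nu$ form a $B$-basis of it. Those with $k_\nu\leq i$ are thus $\sum_{k\leq i}(n-2k)\,g_k(P)$ elements that are linearly independent over $B$.

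For $w\lessdot\one$, let $\cL_w^{\leq i}\subseteq\cL_w$ be the $A_w$-submodule generated by the elements of degree at most $i$. By Theorem~\ref{thm:karu}(i) it is free of rank $\sum_{k\leq i}g_k(\zero,w)$. The point $u$ does not lie in the hyperplane spanned by $\sigma_w$, so the restriction $B\to A_w$ is an isomorphism. Hence $\cL_w^{\leq i}$ is a free $B$-module of the same rank.

If $k_\nu\leq i$, then the embedding \eqref{eq:sections} sends $\widetilde\pi_\nu$ into $\bigoplus_{w\lessdot\one}\cL_w^{\leq i}$. This module is stable under multiplication by $\ell$, so it contains all the independent elements found above. Their number cannot exceed its rank over $B$, which is the desired inequality.
\end{proof}

When the proper faces have toric $g$-polynomials of small degree, the recursion \eqref{eq:recursion} can instead be summed from above.

\begin{proposition}\label{prop:downward}
Let $P$ be an Eulerian poset of rank $n\geq1$, and let $e\geq0$. Assume that $\deg g_{\zero w}\leq e$ for all $w<\one$. Then
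\begin{equation}\label{eq:downward}
(j+1)\,\gamma_{i,j+1}=\sum_{k>i}(n-2k-j)\,\gamma_{k,j}\qquad\text{for all $i\geq e$ and $j\geq0$.}
\end{equation}
If in addition $g_P$ has nonnegative coefficients, then $\gamma_{i,j}\geq0$ for all $i\geq e$ and $j\geq0$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $\zero<w<\one$. The interval $[\zero,w]$ satisfies \eqref{eq:downward} by induction, and $\Gamma_{\zero w}(p,0)=g_{\zero w}(p)$ has degree at most $e$. Induction on $j$ in \eqref{eq:downward} then shows that $\Gamma_{\zero w}$ has degree at most $e$ in $p$. The same is true of $\Gamma_{\zero\zero}=1$. Consequently $\beta_{k,j}=0$ for $k>e$. Summing \eqref{eq:recursion} over all values $k>i$ of the first index, the left-hand side telescopes to $-(j+1)\gamma_{i,j+1}$, and we obtain \eqref{eq:downward} for $P$.

By Theorem~\ref{thm:Gamma}, $\gamma_{k,j}\neq0$ forces $2k+2j<n$, and then $n-2k-j>0$. The last assertion now follows by induction on $j$, starting from $\gamma_{k,0}=g_k(P)\geq0$.
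\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
(i) We have $\gamma_{i,0}=g_i(P)\geq0$ by Theorem~\ref{thm:karu}(i). We have $\gamma_{i,1}\geq0$ by \eqref{eq:gi1} and Proposition~\ref{prop:facets}. The cases $i\leq1$ follow by applying this to $\cP^*$ and using Proposition~\ref{prop:special}.

(ii) In \eqref{eq:integral}, a chain of length $r$ contributes only if $r\equiv n\pmod 2$, and then in degrees at most $(n-r)/2$. So in degree $\lfloor(n-1)/2\rfloor=\lfloor d/2\rfloor$ we only see the leading homogeneous parts of the contributions of chains with $r\leq2$. These are obtained by replacing $Q(z)$ by $p(1-z)+qz$. They have nonnegative coefficients, because $0\leq z\leq1$ and every interval of $P$ is the face poset of a polytope.

(iii) By duality we may assume that $g_3$ vanishes on the facets of $\cP$. By \eqref{eq:monotone}, $\deg g_{\zero w}\leq2$ for all $w<\one$. Proposition~\ref{prop:downward} with $e=2$ settles the cases $i\geq2$, and part (i) settles the cases $i\leq1$.
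\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:Gamma}, we have $\deg\gamma_P\leq\lfloor d/2\rfloor$ and $\gamma_k=\sum_{i+j=k}\gamma_{i,j}$. If $k\leq3$, every summand has $\min(i,j)\leq1$. If $d\leq9$, then $\lfloor d/2\rfloor\leq4$. So (i) follows from parts (i) and (ii) of Theorem~\ref{thm:positivity}. The polar duals of the vertex figures of $\cP$ are, combinatorially, the facets of $\cP^*$. So (ii) follows from Theorem~\ref{thm:positivity}(iii).

To prove (iii), suppose first that $p=q=y\geq\frac14$. Then $Q(z)=y-z(1-z)\geq0$, so every term of \eqref{eq:integral} is nonnegative, and each maximal chain contributes $1/n!$. Hence $\gamma_P(y)>0$. If $0\leq y<\frac14$, write $y=x/(1+x)^2$ with $x\geq0$. Then $\gamma_P(y)=Z_P(x)/(1+x)^n>0$, since $Z_P=(g^{\rev}f)_P$ has nonnegative coefficients and constant term $1$.

Finally, $Z_P(-1)=0$ because $\deg\gamma_P<n/2$. Every other $x$ on the unit circle satisfies $x/(1+x)^2=1/(2+2\operatorname{Re}x)\geq\frac14$, and so is not a zero of $Z_P$.
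\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barnette}]
We have $g_1(P)=v-d-1$ and $\sum_{w\lessdot\one}g_1(\zero,w)=\iota-dm$. Proposition~\ref{prop:facets} with $i=1$ reads
\[ m+(\iota-dm)\ \geq\ (d+1)+(d-1)(v-d-1), \]
which rearranges to the claim.
\end{proof}

\begin{example}\label{ex:simplicial}
Let $P$ be an Eulerian poset in which $[\zero,w]$ is Boolean for all $w<\one$. Then \eqref{eq:downward} holds with $e=0$, and for $j\geq1$ its solution is
\[ \gamma_{i,j}=\sum_{i<k<n/2}\frac{n-2k}{j}\binom{k-i-1}{j-1}\binom{n-k-i-1}{j-1}\,g_k(P). \]
For $j=1$ this is \eqref{eq:downward} itself. The inductive step is a telescoping sum, based on the identity
\[ \binom{\lambda+1}{j}\binom{\mu+1}{j}-\binom{\lambda}{j}\binom{\mu}{j}=\frac{\lambda+\mu+2-j}{j}\binom{\lambda}{j-1}\binom{\mu}{j-1}. \]
For instance, the $4$-dimensional cross-polytope has $g_P=1+3x+2x^2$, so that $\Gamma_P=1+3p+11q+2(p^2+pq+q^2)$.
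\end{example}

\section{Final remarks and open questions}\label{sec:final}

\subsection{Gorenstein* lattices}

Ferroni and Riccardi ask about $\gamma$-positivity for all Gorenstein* lattices. Theorem~\ref{thm:Gamma} explains why this is likely to be hard. An affirmative answer would give $g_k(P)\geq0$ for every Gorenstein* lattice of rank $2k+1$, which is the middle-degree case of a long-standing conjecture of Stanley \cite[Conjecture~4.2(d)]{stanley-toric}. In the other direction, the $g$-numbers of a simplicial sphere are nonnegative \cite{adiprasito,PP}. So Example~\ref{ex:simplicial} answers their question affirmatively for the face lattices of all simplicial spheres and for their duals.

\subsection{Joins}

By uniqueness, $g$ and $f$ are multiplicative on products of Eulerian posets. Hence $\Gamma_{P\times P'}=\Gamma_P\,\Gamma_{P'}$. It follows that the class of polytopes for which $\Gamma_P$ has nonnegative coefficients is closed under joins, and in particular under pyramids. By Proposition~\ref{prop:special} it is also closed under duality.

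\subsection{Some open questions}

Theorem~\ref{thm:positivity} suggests a common strengthening of Karu's inequalities $g_k\geq0$ and of the $\gamma$-positivity in Problem~\ref{problem}.

\begin{question}
Does $\Gamma_P(p,q)$ have nonnegative coefficients for the face poset of every polytope?
\end{question}

The first case that we cannot decide is $\gamma_{2,2}$ in dimension $10$. By \eqref{eq:recursion},
\[ (j+1)\,\gamma_{i,j+1}=\sum_{k\leq i}\big(\beta_{k,j}-(n-2k-j)\,\gamma_{k,j}\big), \]
so one would like an analogue for $j\geq1$ of the embedding used in Proposition~\ref{prop:facets}. Even the following weaker question remains open for general polytopes.

\begin{question}
Is the $Z$-polynomial of every polytope unimodal?
\end{question}

\end{document}
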